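# Dimension-Free Volume Guarantees for Confidence Sets by Iterative Reweighting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a sample from an arbitrary distribution on $\mathbb R^p$, we wish to compute a set of probability at least $\delta$ whose volume is comparable to that of the smallest Euclidean ball of probability $\delta+\gamma$. To our knowledge, the best ratio of volumes achieved so far in polynomial time is $\exp(\tilde O(\sqrt p))$. We show that the dimension can be removed from this ratio. First, an ellipsoid with ratio $e^{O(1/\gamma)}$ can be computed in time polynomial in $p$ and $1/\gamma$. Second, a sample of size linear in $p$ suffices for this. Third, for every fixed $\gamma$, a set with ratio one can be computed in polynomial time. Fourth, statistical query algorithms need a ratio $e^{\Omega(1/\gamma)}$ at the accuracy of a subquadratic sample, and they cannot reach ratio one with polynomial exponents independent of $\gamma$. The construction repeatedly solves a convex program that minimizes the top eigenvalue of a weighted scatter matrix, and uses the dual solution to deform the metric. We also treat unions of balls.

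## 1. Introduction

Finding a small set that carries most of the mass of a distribution is a basic statistical task. Such sets serve as prediction regions, as anomaly detectors and as robust summaries of location. Without assumptions on the distribution, the smallest measurable set of given probability cannot be learned. One therefore competes with a simple class of sets, and Euclidean balls are the natural first choice. The statistical side of this problem is classical. The computational side is harder, since one has to decide which observations to leave out.

High dimension makes the problem delicate. Multiplying the radius of a ball by $1+t$ multiplies its volume by about $e^{tp}$. Thus a relative error $p^{-1/2}$ in the radius, negligible for most purposes, costs a factor $e^{\sqrt p}$. A bounded volume ratio requires relative error $O(1/p)$, and hardness results rule this out for procedures that must return a ball. Gao, Shan, Srinivas and Vijayaraghavan (2025a) showed that returning an ellipsoid helps, and obtained the ratio $\exp(\tilde O(\sqrt p))$. This left open whether the ratio of a polynomial-time procedure has to grow with the dimension.

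We prove that it does not. Earlier work is discussed in Section 4. For an arbitrary distribution and a slack $\gamma$ in the coverage, we obtain:

- an ellipsoid with ratio $e^{O(1/\gamma)}$, in time polynomial in all parameters;
- a ratio of the same form from $O(p/\gamma^3)$ observations;
- a set with ratio one, in polynomial time for every fixed $\gamma$;
- a dimension-free ratio against unions of $k$ balls;
- a statistical query lower bound on the dependence on $\gamma$.

The starting point is the reweighting method that Dalalyan and Minasyan (2020) designed for robust estimation of a Gaussian mean.

Section 2 defines the problem. Section 3 introduces the procedure and derives its main properties. Section 4 compares it with earlier work, and Section 5 states the building blocks and the main theorem. Section 6 contains the extensions and the lower bound. The remaining proofs are in Section 7 and in the appendices.

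We write $y^{\otimes2}=yy^\top$ and, for $A\succeq0$, $\|y\|_A=(y^\top Ay)^{1/2}$. For $Q\succ0$, let $E(m,Q,\rho)=\{x:\|x-m\|_Q\le\rho\}$. Balls are closed. The empirical measure of $X_1,\dots,X_n$ is $P_n$. For an integer $\ell\le n$, the set $\mathcal W_{n,\ell}$ consists of the probability vectors in $\mathbb R^n$ with all entries at most $1/\ell$. The letter $C$ denotes a universal constant that may change from line to line. Running times count arithmetic operations on real numbers, and spectral decompositions are treated as polynomial-time operations.

## 2. Desirable properties of a confidence set

Let $X_1,\dots,X_n$ be independent with a common law $P$ on $\mathbb R^p$. No assumption is made on $P$. For $t\in(0,1]$, put
$$
V(P,t)=\inf\{\operatorname{vol}(\mathbb B):\ \mathbb B\text{ is a Euclidean ball and }P(\mathbb B)\ge t\}.
$$
Throughout, $\delta>0$ is the target coverage, $\gamma\in(0,1-\delta]$ is the slack, and $\beta\in(0,1/2)$ is a failure probability.

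**Definition 1.** A set $S$ is *$\Lambda$-competitive* if
$$
P(S)\ge\delta\qquad\text{and}\qquad\operatorname{vol}(S)\le\Lambda\,V(P,\delta+\gamma).
$$

Some slack is needed because probabilities can only be estimated approximately. If $P$ is uniform on a ball, then necessarily $\Lambda\ge\delta/(\delta+\gamma)$. So $\Lambda=1$ is essentially the best possible value, even with unlimited computation.

**Definition 2.** A procedure has a *dimension-free ratio* if, for every $p$ and every $P$, its output is $\Lambda$-competitive with probability at least $1-\beta$, where $\Lambda$ depends only on $\gamma$.

**Definition 3.** A procedure is *fully polynomial* if its sample size and running time are polynomial in $p$, $1/\gamma$ and $\log(1/\beta)$. It is *polynomial* if they are polynomial in $p$ and $\log(1/\beta)$ for every fixed $\gamma$. The same time bound must hold for testing membership in the output.

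To pass from $P_n$ to $P$, we use the Vapnik–Chervonenkis inequality (Vershynin, 2018, Section 8.3). If a class $\mathcal C$ has VC dimension at most $h$, then with probability at least $1-\beta$,
$$
\sup_{S\in\mathcal C}|P_n(S)-P(S)|\le C\sqrt{\frac{h+\log(1/\beta)}n}.\tag{1}
$$
Sets defined by one polynomial inequality of degree at most $D$ have VC dimension at most $\binom{p+D}D$. Taking unions or intersections of $K$ sets multiplies the VC dimension by at most $CK\log(2K)$ (Blumer et al., 1989).

## 3. Iterative reweighting of the metric

The procedure has a parameter $\varepsilon\in(0,1/2)$. Set
$$
\ell=\lceil\varepsilon n\rceil,\qquad\kappa=128/\varepsilon.
$$
For $A\succeq0$, define the local scale at $X_i$ by
$$
\sigma_i^2(A)=\min_{w\in\mathcal W_{n,\ell}}\ \sum_{j=1}^nw_j\|X_i-X_j\|_A^2.
$$
This is the average of the $\ell$ smallest squared distances from $X_i$ to the sample. Call a value *heavy* if it occurs at least $\ell$ times in the sample. Let $\mathcal J$ be the set of indices $i$ such that $X_i$ is not heavy. For $A\succ0$, we have $\sigma_i(A)>0$ exactly when $i\in\mathcal J$.

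We split the identity matrix as $I=A+B$ with $A,B\succ0$. The part $A$ will have small trace and will measure local scales. The part $B$ will be close to $I$ in determinant and will shape the output. Given a matrix $W=(w_{ij})$ with one row in $\mathcal W_{n,\ell}$ for each $i\in\mathcal J$, put
$$
\Gamma_A(W)=\frac1n\sum_{i\in\mathcal J}\frac1{\sigma_i^2(A)}\sum_{j=1}^nw_{ij}(X_j-X_i)^{\otimes2}.
$$
The weights are chosen by a semidefinite program, which we display together with its dual:
$$
\min_W\ \lambda_{\max}\big(B^{1/2}\Gamma_A(W)B^{1/2}\big)
=\max_{\substack{Z\succeq0\\ \operatorname{Tr}(ZB^{-1})=1}}\ \frac1n\sum_{i\in\mathcal J}\frac{\sigma_i^2(Z)}{\sigma_i^2(A)}.\tag{2}
$$
A rough solution is enough. We need either *good weights*, meaning a matrix $W$ with primal value at most $8/\kappa$, or a *witness*, meaning a feasible $Z$ with dual value at least $2/\kappa$.

> **Algorithm 1: Reweighted metric and list of centers**
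>
> **Input:** data $X_1,\dots,X_n\in\mathbb R^p$ and $\varepsilon$.
>
> **Output:** a matrix $Q\succ0$ and points $m_1,\dots,m_n$.
>
> **Initialize:** $A=I/(p+1)$. Throughout, $B=I-A$.
>
> **Repeat:**
> 1. If $\operatorname{Tr}(AB^{-1})>2\kappa$, replace $A$ by $(1-\frac1{8\kappa})A$.
> 2. Otherwise, solve (2) roughly. If this gives a witness $Z$, replace $A$ by $A+Z/(8n)$. If it gives good weights $W$, leave the loop.
>
> **Build a subspace.** Write $\sigma_i=\sigma_i(A)$ and $H=(w_{ij}\sigma_j/\sigma_i)_{i,j\in\mathcal J}$. Let $U$ be the linear span of the heavy values and of the vectors $\sum_{i\in\mathcal J}u_iX_i/\sigma_i$, where $u$ runs over the right singular vectors of $H$ with singular value larger than $1/2$.
>
> **Return** $m_j=\Pi X_j$, where $\Pi$ is the $B$-orthogonal projection onto $U$, and the matrix $Q$ defined by $\|y\|_Q^2=\|y-\Pi y\|_B^2+\frac14\|\Pi y\|_B^2$.

**Definition 4.** Run Algorithm 1 with $\varepsilon=\gamma/4$. The *iteratively reweighted ellipsoid* $\hat E_n$ is an ellipsoid of smallest radius among those of the form $E(m_j,Q,\rho)$ that contain at least $(\delta+\varepsilon)n$ observations.

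The following four facts describe this construction. The first three hold for every data set.

> **Fact 1.** Algorithm 1 runs in time polynomial in $n$, $p$ and $1/\varepsilon$.

By Proposition 1 below, the loop makes $O(n\kappa\log(2p))$ updates. By Lemma 1, each rough solution of (2) takes $O(p\log(2p))$ rounds of sorting and linear algebra. The remaining steps are linear algebra.

> **Fact 2.** We have $Q\preceq I$ and $(\det Q)^{-1/2}\le\Lambda_\varepsilon$, where $\Lambda_\varepsilon=e^{223/\varepsilon}$.

Clearly $Q\preceq B\preceq I$ and $\det Q=4^{-\dim U}\det B$. Since $B^{-1}=I+AB^{-1}$, on leaving the loop we have $\log\det B^{-1}\le\operatorname{Tr}(AB^{-1})\le2\kappa$. Proposition 2 gives $\dim U\le137/\varepsilon$. Hence $(\det Q)^{-1/2}\le e^{128/\varepsilon}\,2^{137/\varepsilon}\le\Lambda_\varepsilon$.

> **Fact 3.** For every $c\in\mathbb R^p$ there is an index $j$ such that
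> $$\|X_i-m_j\|_Q\le\|X_i-c\|_2$$
> for all but at most $2\varepsilon n$ indices $i$.

This is the central property. Since it has no error term, nothing is lost when radii are raised to the power $p$. It rests on the following inequality, which is part of Proposition 2:
$$
\frac1n\sum_{i\in\mathcal J}\frac{(v^\top X_i)^2}{\sigma_i^2}\le\frac\varepsilon4\,v^\top B^{-1}v\qquad\text{for every }v\in U^\perp.\tag{3}
$$
Here $U^\perp$ is the Euclidean orthogonal complement of $U$.

Let $c'=\Pi c$ and $h=c-c'$. Put $v=Bh/\|h\|_B$, or $v=0$ if $h=0$. Then $v\in U^\perp$ and $v^\top B^{-1}v\le1$. As $v^\top c'=0$, every $x$ satisfies
$$
\|x-c\|_B^2=\|x-c'\|_B^2-2\|h\|_B\,v^\top x+\|h\|_B^2\ge\|x-c'\|_B^2-(v^\top x)^2.
$$
Adding $\|x-c\|_A^2$ to both sides gives
$$
\|x-c\|_2^2\ge\|x-c'\|_B^2+\|x-c\|_A^2-(v^\top x)^2.\tag{4}
$$

We now discard two sets of indices.

First, by (3) and Markov's inequality, at most $\varepsilon n$ indices $i\in\mathcal J$ have $|v^\top X_i|>\sigma_i/2$. For $i\notin\mathcal J$ we have $v^\top X_i=0$, because heavy values lie in $U$.

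Second, let $s$ be the $\ell$-th smallest of the numbers $\|X_i-c\|_A$. At most $\ell-1\le\varepsilon n$ indices have $\|X_i-c\|_A<s$. For any other $i$, at least $\ell$ observations lie within $A$-distance $\|X_i-c\|_A+s\le2\|X_i-c\|_A$ of $X_i$. Hence $\sigma_i\le2\|X_i-c\|_A$.

Every remaining index satisfies $|v^\top X_i|\le\|X_i-c\|_A$, so (4) gives
$$
\|X_i-c'\|_B\le\|X_i-c\|_2.\tag{5}
$$

It remains to replace the unknown point $c'$ by a member of the list. Choose $j$ to minimize $\|m_j-c'\|_B$. Then $\|m_i-m_j\|_B\le2\|m_i-c'\|_B$ for all $i$. Therefore
$$
\begin{aligned}
\|X_i-m_j\|_Q^2&=\|X_i-m_i\|_B^2+\tfrac14\|m_i-m_j\|_B^2\\
&\le\|X_i-m_i\|_B^2+\|m_i-c'\|_B^2=\|X_i-c'\|_B^2.
\end{aligned}
$$
Together with (5), this proves Fact 3.

> **Fact 4.** If $n\ge C\gamma^{-2}(p^2+\log(1/\beta))$, then $\hat E_n$ is $e^{892/\gamma}$-competitive with probability at least $1-\beta$.

By (1), with this probability $|P_n(E)-P(E)|\le\varepsilon=\gamma/4$ for all ellipsoids $E$. In particular, $P(\hat E_n)\ge\delta$. Let $\mathbb B$ be a ball with center $c$ and radius $R$ such that $P(\mathbb B)\ge\delta+\gamma$. It contains at least $(\delta+3\varepsilon)n$ observations. By Fact 3, some $E(m_j,Q,R)$ contains at least $(\delta+\varepsilon)n$ of them. So the radius of $\hat E_n$ is at most $R$, and Fact 2 gives $\operatorname{vol}(\hat E_n)\le\Lambda_\varepsilon\operatorname{vol}(\mathbb B)$.

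## 4. Relation to prior work and discussion

Minimum volume sets appear in robust statistics through the minimum volume ellipsoid of Rousseeuw (1985). Their statistical theory was developed by Polonik (1997) and Scott and Nowak (2006), and Lei, Robins and Wasserman (2013) studied them as prediction sets. Ben-David, Eiron and Simon (2002) proved hardness results for finding dense balls. The coresets of Bădoiu, Har-Peled and Indyk (2002) approximate the optimal radius within any fixed factor larger than one. In terms of volume, they give the ratio $\exp(\tilde O(p/\log p))$ in polynomial time.

The closest work is Gao et al. (2025a), whose formulation we follow. They obtain the ratio $\exp(\tilde O(\sqrt p))$ with an ellipsoid and extend it to unions of balls. They also prove hardness, at ratios as large as $\exp(p^{1-o(1)})$, for procedures that must return a ball. The idea of stretching a ball along directions of large variance is theirs, as is the link between this problem and robust mean estimation. In our construction the stretching is selected by a convex program, and its total cost in log-volume is $O(1/\gamma)$. Gao et al. (2025b) compete with the larger class of well-conditioned ellipsoids, at a ratio exponential in $p$. We do not treat that class.

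Dalalyan and Minasyan (2020) fix a center, minimize the top eigenvalue of the weighted scatter about it over $\mathcal W_{n,\ell}$, and then move the center. Their analysis rests on the principle that a small top eigenvalue limits how far weighted means can drift. Program (2) performs this minimization at all sample points simultaneously. In their setting, the Gaussian inliers guarantee that the minimum is small. We have no model, so the minimum may be large. In that case the dual solution identifies directions worth stretching, and we update the metric in place of the center.

Other ingredients also have precedents. Steinhardt, Charikar and Valiant (2018) reconstruct each observation from capped averages of the others and extract a low-rank approximation. Proposition 2 is a version of their argument with a separate scale for each point. The scale $\sigma_i$ is the distance to a measure of Chazal, Cohen-Steiner and Mérigot (2011). The logarithmic potential of Section 7.2 is related to the scatter functionals of Tyler (1987) and Dümbgen (1998).

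The proof of Theorem 3 uses polynomial majorants of an indicator function. These were used for volume computation by Henrion, Lasserre and Savorgnan (2009), and for learning with one-sided error by Kanade and Thaler (2014). Its rounding step adapts the random threshold of Kalai et al. (2008). The lower bound follows the moment-matching method of Diakonikolas, Kane and Stewart (2017, 2018).

Our numerical constants are large and we have not optimized them. The results settle the dependence on the dimension, and we make no claim about practical performance.

## 5. Formal statement of the building blocks

The first statement concerns one step of the loop.

**Lemma 1.** *For $0\prec A\prec I$, one can compute either good weights or a witness for (2) in at most $\lceil4p\log(2p)\rceil$ rounds. Each round uses one matrix exponential and one nearest-neighbor computation.*

The second shows that only polynomially many updates can occur.

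**Proposition 1.** *The matrix $A$ in Algorithm 1 always satisfies $0\prec A\prec I$. The loop ends after at most $13n(\kappa\log(p+1)+1)$ updates, with a pair $(A,W)$ such that*
$$
\operatorname{Tr}(AB^{-1})\le2\kappa\qquad\text{and}\qquad\Gamma_A(W)\preceq\frac8\kappa\,B^{-1}.\tag{6}
$$

The third converts the spectral bound, which concerns differences of observations, into a bound on the observations themselves outside a subspace of small dimension.

**Proposition 2.** *If (6) holds, then the subspace $U$ of Algorithm 1 has dimension at most $137/\varepsilon$ and satisfies (3).*

By the arguments of Section 3, these statements give the main theorem.

**Theorem 1.** *Let $P$ be any distribution on $\mathbb R^p$ and let $n\ge C\gamma^{-2}(p^2+\log(1/\beta))$. The ellipsoid $\hat E_n$ is computed deterministically in time polynomial in $n$, $p$ and $1/\gamma$. With probability at least $1-\beta$, simultaneously for all $\delta\in(0,1-\gamma]$,*
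$$
P(\hat E_n)\ge\delta\qquad\text{and}\qquad\operatorname{vol}(\hat E_n)\le e^{892/\gamma}\,V(P,\delta+\gamma).
$$

## 6. Linear sample size, ratio one, unions and a lower bound

### 6.1. Sample size linear in the dimension

The term $p^2$ in Theorem 1 comes from the VC dimension of all ellipsoids. Since $I-Q$ has trace $O(1/\gamma)$, it can be replaced by a random matrix of rank $O(1/\gamma)$. This gives the next result, proved in Appendix A.

**Theorem 2.** *Let $n\ge C(\gamma^{-3}p+\gamma^{-2}\log(1/\beta))$. There is a randomized procedure, with expected running time polynomial in $n$, $p$ and $1/\gamma$, whose output is an $e^{C/\gamma}$-competitive ellipsoid with probability at least $1-\beta$. All but at most $C/\gamma$ axes of this ellipsoid have the same length.*

### 6.2. No loss in volume

Once the best ball is localized in an ellipsoid whose volume is larger by only a bounded factor, additive errors relative to that ellipsoid become small multiplicative errors. Polynomials of bounded degree can then remove the excess volume.

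**Theorem 3.** *For every $\gamma$ there are constants $D$ and $C_\gamma$, depending only on $\gamma$, such that the following holds. If $n\ge C_\gamma(p^D+\log(1/\beta))$, then one can compute in polynomial time a set $\hat S_n$ such that, with probability at least $1-\beta$,*
$$
P(\hat S_n)\ge\delta\qquad\text{and}\qquad\operatorname{vol}(\hat S_n)\le V(P,\delta+\gamma).
$$
*The set $\hat S_n$ is described by at most $C_\gamma$ polynomial inequalities of degree at most $D$.*

The proof is in Appendix B. The exponent of the running time depends on $\gamma$, and we do not make it explicit.

### 6.3. Unions of balls

Let $V_k(P,t)$ be the infimum of the volumes of unions of $k$ balls with probability at least $t$. Put $K=\lceil k\log(4/\gamma)\rceil$.

**Theorem 4.** *Let $n\ge C\gamma^{-2}(p^2K\log(2K)+\log(1/\beta))$. In time polynomial in $n$, $p$, $k$ and $1/\gamma$, one can compute a union $\hat S$ of at most $K$ ellipsoids such that, with probability at least $1-\beta$,*
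$$
P(\hat S)\ge\delta\qquad\text{and}\qquad\operatorname{vol}(\hat S)\le e^{Ck/\gamma}\,V_k(P,\delta+\gamma).
$$

The proof is in Appendix C.

### 6.4. Dependence on the slack

A statistical query algorithm with tolerance $\tau$ chooses functions $h:\mathbb R^p\to[-1,1]$ adaptively. For each one, it receives an arbitrary number within $\tau$ of $\int h\,dP$. Tolerance $\tau$ corresponds to the accuracy of about $\tau^{-2}$ observations.

**Theorem 5.** *Fix $\delta\in(0,1)$ and an integer $q\ge1$. There are constants $c_0,\gamma_0>0$, depending only on $\delta$ and $q$, with the following property. For fixed $\gamma<\gamma_0$ and $0<a<(q+1)/2$, no algorithm making polynomially many queries of tolerance $p^{-a}$ can return an $\exp(c_0\gamma^{-1/q})$-competitive set with probability at least $2/3$ for all $p$ and all $P$.*

The proof is in Appendix D. For $q=1$, the theorem shows that the form $e^{C/\gamma}$ in Theorem 2 cannot be improved by such algorithms at the accuracy of $p^{2-\Omega(1)}$ observations. Letting $q$ grow shows that they cannot attain ratio one with exponents independent of $\gamma$. The bound is restricted to this model of computation. We do not know whether the intermediate ratios $\exp(O(\gamma^{-1/q}))$ can be attained in time $p^{O(q)}$.

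## 7. Postponed proofs

### 7.1. Proof of Lemma 1

We use matrix multiplicative weights (Arora and Kale, 2016). Suppose that $0\preceq G_t\preceq I$, and let $Y_t$ be the matrix $\exp(\sum_{s<t}G_s)$ normalized to have trace one. The Golden–Thompson inequality and the bound $e^{G_t}\preceq I+(e-1)G_t$ give
$$
\lambda_{\max}\Big(\sum_{t=1}^TG_t\Big)\le\log\operatorname{Tr}\exp\Big(\sum_{t=1}^TG_t\Big)\le\log p+(e-1)\sum_{t=1}^T\operatorname{Tr}(Y_tG_t).\tag{7}
$$

In round $t$, set
$$
Z_t=B^{1/2}\Big(\frac12Y_t+\frac1{2p}I\Big)B^{1/2},
$$
so that $\operatorname{Tr}(Z_tB^{-1})=1$. Let row $i$ of $W_t$ be uniform on the $\ell$ observations nearest to $X_i$ for $\|\cdot\|_{Z_t}$. Then
$$
\operatorname{Tr}\big(Z_t\Gamma_A(W_t)\big)=\frac1n\sum_{i\in\mathcal J}\frac{\sigma_i^2(Z_t)}{\sigma_i^2(A)}.
$$
If this quantity is at least $2/\kappa$, return the witness $Z_t$. Otherwise, put
$$
G_t=\frac\kappa{4p}\,B^{1/2}\Gamma_A(W_t)B^{1/2}.
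$$
In that case $\frac12\operatorname{Tr}(Y_tG_t)+\frac1{2p}\operatorname{Tr}(G_t)\le\frac1{2p}$. Hence $G_t\preceq I$ and $\operatorname{Tr}(Y_tG_t)\le1/p$.

Suppose that no witness is found in $T=\lceil4p\log(2p)\rceil$ rounds. By (7), the average of the $G_t$ has top eigenvalue at most $(e-1+1/4)/p\le2/p$. Since $\Gamma_A$ is linear in $W$, the average of the $W_t$ has primal value at most $8/\kappa$. ∎

### 7.2. Proof of Proposition 1

For $0\prec A\prec I$, define
$$
F(A)=\frac\kappa n\sum_{i\in\mathcal J}\log\frac{\sigma_i^2(A)}{\sigma_i^2(I)}+\log\det(I-A).
$$
Both terms are nonpositive. At the initial point, $F\ge-\kappa\log(p+1)-1$. It suffices to show that each update preserves $0\prec A\prec I$ and increases $F$ by at least $1/(13n)$. We use the inequalities $\log(1-s)\ge-8s/7$ for $0\le s\le1/8$ and $\log(5/4)-1/7>1/13$.

*Shrinking.* Let $s=1/(8\kappa)$. Clearly $0\prec(1-s)A\prec I$. The first term of $F$ changes by at least $\kappa\log(1-s)\ge-1/7$. The second changes by
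$$
\log\det(I+sAB^{-1})\ge\log\big(1+s\operatorname{Tr}(AB^{-1})\big)\ge\log(5/4).
$$
So $F$ increases by at least $1/13$.

*Adding a witness.* Let $s=1/(8n)$ and $r_i=\sigma_i^2(Z)/\sigma_i^2(A)$, so that $\sum_{i\in\mathcal J}r_i\ge2n/\kappa$. A minimum of linear functions is superadditive. Hence $\sigma_i^2(A+sZ)\ge(1+sr_i)\,\sigma_i^2(A)$, and the first term of $F$ increases by at least
$$
\frac\kappa n\log\Big(1+s\sum_{i\in\mathcal J}r_i\Big)\ge\frac\kappa n\log\Big(1+\frac1{4\kappa}\Big)\ge\frac{\log(5/4)}n.
$$
The matrix $Y=B^{-1/2}ZB^{-1/2}$ is positive semidefinite with trace one. Thus $B-sZ\succ0$, and the second term changes by
$$
\log\det(I-sY)\ge\log(1-s)\ge-\frac1{7n}.
$$
So $F$ increases by at least $1/(13n)$.

Finally, (6) is the exit condition of the loop. ∎

### 7.3. Proof of Proposition 2

Write $\Gamma=\Gamma_A(W)$. Using at $X_j$ the weights that are optimal at $X_i$, Minkowski's inequality gives $\sigma_j\le\sigma_i+\|X_i-X_j\|_A$. Since $w_{ij}\le1/\ell$,
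$$
\|H\|_F^2\le\frac1\ell\sum_{i\in\mathcal J}\sum_{j=1}^nw_{ij}\Big(2+\frac{2\|X_i-X_j\|_A^2}{\sigma_i^2}\Big)\le\frac{2n}\ell\big(1+\operatorname{Tr}(A\Gamma)\big).
$$
By (6), $\operatorname{Tr}(A\Gamma)\le(8/\kappa)\operatorname{Tr}(AB^{-1})\le16$. Therefore $\|H\|_F^2\le34/\varepsilon$, and at most $136/\varepsilon$ singular values of $H$ exceed $1/2$. There are at most $1/\varepsilon$ heavy values. This proves that $\dim U\le137/\varepsilon$.

Now let $v\in U^\perp$ and set $z_i=v^\top X_i/\sigma_i$ for $i\in\mathcal J$. By the definition of $U$, the vector $z$ is orthogonal to every right singular vector of $H$ with singular value above $1/2$. Hence $\|Hz\|_2\le\|z\|_2/2$. The rows of $W$ sum to one, and $v^\top X_j=0$ for $j\notin\mathcal J$. It follows that
$$
(z-Hz)_i=\frac1{\sigma_i}\sum_{j=1}^nw_{ij}\,v^\top(X_i-X_j).
$$
Jensen's inequality and (6) now yield
$$
\frac14\|z\|_2^2\le\|z-Hz\|_2^2\le n\,v^\top\Gamma v\le\frac{8n}\kappa\,v^\top B^{-1}v.
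$$
As $32/\kappa=\varepsilon/4$, this is (3). ∎

## Appendix A. Proof for linear sample size

**Lemma 2.** *Let $0\prec Q\preceq I$, and let $r\ge64\log\det Q^{-1}$ be a positive integer. One can sample in polynomial time a matrix $0\prec Q'\preceq I$ with $\operatorname{rank}(I-Q')\le2r$ and $\det Q'\ge2^{-r}\det Q$ such that, for each fixed $y$,*
$$
\mathbf P\big(\|y\|_{Q'}>\|y\|_Q\big)\le2e^{-r/8}.
$$

*Proof.* We have $\operatorname{Tr}(I-Q)\le\log\det Q^{-1}\le r/64$. Split $I-Q=A_1+A_0$ spectrally, with the eigenvalues larger than $1/64$ in $A_1$. Then $A_1$ has rank at most $r$.

Let $G=A_0^{1/2}\Xi$, where $\Xi$ is a $p\times r$ standard Gaussian matrix. Let $\Pi_G$ be the orthogonal projection onto the range of $G$, and set
$$
Q'=I-A_1-\tfrac12\Pi_G.
$$
The ranges of $A_1$ and $\Pi_G$ are orthogonal. This gives $0\prec Q'\preceq I$ and the claims on the rank and the determinant.

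Gordon's inequality (Halko, Martinsson and Tropp, 2011, Proposition 10.1) states that
$$
\mathbf E\|G\|_{\rm op}\le(r\|A_0\|_{\rm op})^{1/2}+(\operatorname{Tr}A_0)^{1/2},
$$
and the right side is at most $\sqrt r/4$. The norm $\|G\|_{\rm op}$ is a $\frac18$-Lipschitz function of $\Xi$. So $\|G\|_{\rm op}\le5\sqrt r/16$ with probability at least $1-e^{-r/8}$.

Next, $\|G^\top y\|_2^2$ is distributed as $\|y\|_{A_0}^2\chi_r^2$. It is therefore at least $r\|y\|_{A_0}^2/4$ with probability at least $1-e^{-r/8}$. Since $GG^\top\preceq\|G\|_{\rm op}^2\Pi_G$, the two events together give $\|\Pi_Gy\|_2^2\ge\frac{64}{25}\|y\|_{A_0}^2$. Hence $\|y\|_{Q'}\le\|y\|_Q$. ∎

*Proof of Theorem 2.* Run Algorithm 1 with $\varepsilon=\gamma/5$, and take $r=\lceil128\log\Lambda_\varepsilon\rceil$. For each $j$, draw matrices from Lemma 2 until one of them, $Q_j$, satisfies $\|X_i-m_j\|_{Q_j}\le\|X_i-m_j\|_Q$ for all but at most $\varepsilon n$ indices $i$. Since $2e^{-r/8}\le\varepsilon/2$, each draw succeeds with probability at least $1/2$. Return an ellipsoid $E(m_j,Q_j,\rho)$ of smallest radius among those with empirical mass at least $\delta+\varepsilon$.

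All balls and all possible outputs have the form
$$
\Big\{x:\ \|x\|_2^2-\sum_{s=1}^{2r}(a_s^\top x)^2+b^\top x+t\le0\Big\}.
$$
A class defined by one inequality of bounded degree in $N$ real parameters has VC dimension $O(N)$ (Goldberg and Jerrum, 1995). Here $N=(2r+1)p+1$. By (1), with probability at least $1-\beta$, we have $|P_n-P|\le\varepsilon$ on this class. The output then has probability at least $\delta$.

On the same event, a ball $\mathbb B$ of radius $R$ with $P(\mathbb B)\ge\delta+\gamma$ has empirical mass at least $\delta+4\varepsilon$. By Fact 3 and the choice of $Q_j$, some $E(m_j,Q_j,R)$ has empirical mass at least $\delta+\varepsilon$. So the output has radius at most $R$ and volume at most $2^{r/2}\Lambda_\varepsilon\operatorname{vol}(\mathbb B)\le e^{C/\gamma}\operatorname{vol}(\mathbb B)$. ∎

## Appendix B. Proof for ratio one

We use two classical results.

- **Anti-concentration** (Carbery and Wright, 2001). If $u$ is uniform on a convex body and $g\ne0$ is a polynomial of degree at most two, then $\mathbf P(|g(u)|\le t\|g(u)\|_{\mathbb L_2})\le C\sqrt t$ for all $t>0$.
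- **Bernstein's weighted approximation** (see Lubinsky, 2007). For every bounded continuous $\psi:\mathbb R\to\mathbb R$ and every $\theta>0$, there is a polynomial $g$ such that $|g(t)-\psi(t)|\le\theta e^{|t|/2}$ for all real $t$.

**Lemma 3.** *For all $\Lambda\ge1$ and $\eta\in(0,1)$, there is an integer $D=D(\Lambda,\eta)\ge2$ with the following property. In any dimension, let $E=E(m,Q,\rho)$ with $\rho>0$, $Q\preceq I$ and $\det Q\ge\Lambda^{-2}$. For every ball $\mathbb B$, there is a sum-of-squares polynomial $f$ of degree at most $D$ such that $f\ge1$ on $\mathbb B$ and*
$$
\int_Ef\le\operatorname{vol}(\mathbb B\cap E)+\eta\operatorname{vol}(E).
$$

*Proof.* Write $x=m+\rho\,p^{-1/2}Q^{-1/2}u$. If $x$ is uniform on $E$, then $u$ is uniform on the centered ball of radius $\sqrt p$. In these coordinates, $\mathbb B$ is a sublevel set of
$$
Y_0=(\|u\|_2^2-p)+u^\top Mu+b^\top u
$$
for some vector $b$. Here $M=Q^{-1}-I\succeq0$ and $1+\operatorname{Tr}M\le\det Q^{-1}\le\Lambda^2$.

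*Tails.* For $t\ge0$ we have $\mathbf P(p-\|u\|_2^2>t)\le e^{-t/2}$. For a unit vector $v$ and an integer $k\ge1$,
$$
\mathbf E(v^\top u)^{2k}=\frac{(2k-1)!!\,p^k}{(p+2)(p+4)\cdots(p+2k)}\le(2k-1)!!.
$$
Diagonalize $M$ and apply the triangle inequality for the sub-exponential norm. This shows that $Y=Y_0/(C_1\Lambda^2(1+\|b\|_2))$ satisfies $\mathbf Ee^{|Y|}\le2$ for a universal constant $C_1$. In particular, $\mathbf EY^2\le2$.

*Variance.* The even and odd parts of $Y_0$ are uncorrelated. The odd part has variance at least $\|b\|_2^2/3$. Conditionally on $u/\|u\|_2$, the even part has variance at least
$$
\operatorname{Var}(\|u\|_2^2)=\frac{4p^3}{(p+2)^2(p+4)}\ge\frac4{45}.
$$
So $\operatorname{Var}(Y)\ge\Lambda^{-4}/C$. Anti-concentration then gives $\mathbf P(|Y-z|\le h)\le C\Lambda\sqrt h$ for all real $z$ and all $h>0$.

*The majorant.* Choose $h$ with $C\Lambda\sqrt h\le\eta/4$. Set $T=\sqrt{8/\eta}$ and $\theta=\eta/24$, so that $\mathbf EY^2/T^2\le\eta/4$. Let $\psi$ equal $1$ on $(-\infty,0]$, equal $0$ on $[h,\infty)$, and be linear in between. Fix a polynomial $g$ with
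$$
|g(t)-\psi(t)|\le\theta e^{-T}e^{|t|/2}\qquad\text{for all }t.
$$
Its degree depends only on $\Lambda$ and $\eta$.

Write $\mathbb B=\{Y\le z\}$. If $z>T$, the polynomial $f=1$ works, by Chebyshev's inequality. If $z<-T$, the polynomial $f=Y^2/T^2$ works. If $|z|\le T$, take
$$
f=\frac{g(Y-z)^2}{(1-\theta)^2}+\frac{Y^2}{T^2}.
$$
At a point of $\mathbb B$, either $|Y|\ge T$, or $|Y-z|\le2T$ and then $g(Y-z)\ge1-\theta$. In both cases $f\ge1$.

Let $s=\|\psi(Y-z)\|_{\mathbb L_2}\le1$. Then $s^2\le\mathbf P(Y\le z)+\eta/4$ and $\|g(Y-z)\|_{\mathbb L_2}\le s+2\theta$. Therefore
$$
\mathbf Ef\le\Big(\frac{s+2\theta}{1-\theta}\Big)^2+\frac\eta4\le s^2+12\theta+\frac\eta4\le\mathbf P(Y\le z)+\eta.
$$
Multiplying by $\operatorname{vol}(E)$ proves the claim. ∎

The next lemma turns a polynomial into a set while controlling coverage and volume together.

**Lemma 4.** *Let $E$ be an ellipsoid of positive volume, let $f\ge0$ be a polynomial of degree at most $D$, and let $L,N\ge1$ be integers. Put $\phi=\min(1,f)\mathbf 1_E$. One can compute a set $S$ such that*
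$$
P_n(S)\ge\int\phi\,dP_n-\frac1L\qquad\text{and}\qquad\operatorname{vol}(S)\le\int_Ef+\frac DN\operatorname{vol}(E).
$$
*The set $S$ is a disjoint union of $LN$ pieces. Each piece is the intersection of an ellipsoidal shell with a superlevel set of $f$.*

*Proof.* Partition $E=E(m,Q,\rho)$ into concentric shells $\Omega_1,\dots,\Omega_{LN}$ of equal volume, ordered from the center. For $\xi\in\{0,\dots,L-1\}$, let
$$
S_\xi=\bigcup_{s=1}^{LN}\Big\{x\in\Omega_s:\ f(x)\ge\frac{1+((s+\xi)\bmod L)}L\Big\}.
$$
A point $x$ belongs to exactly $\lfloor L\phi(x)\rfloor$ of these $L$ sets. So the set $S_\xi$ of largest empirical mass satisfies the first inequality.

The second inequality holds for every $\xi$. Parametrize each ray from $m$ by $t=(\|x-m\|_Q/\rho)^p$. Under the uniform law on $E$, the variable $t$ is uniform on $[0,1]$ and independent of the ray.

Fix a ray and split $[0,1]$ into $N$ equal intervals. Each interval $J$ consists of $L$ shells, on which the thresholds $1/L,\dots,1$ each occur once. So the part of $J$ that belongs to $S_\xi$ has length at most
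$$
\frac1N\sup_J\phi\le\int_J\phi\,dt+\frac1N\Big(\sup_J\phi-\inf_J\phi\Big).
$$
Along the ray, $\phi$ takes values in $[0,1]$ and has at most $D$ intervals of monotonicity. The oscillations therefore sum to at most $D$. Summing over the intervals and averaging over rays completes the proof. ∎

*Proof of Theorem 3.* Set
$$
\varepsilon=\frac\gamma6,\qquad\eta=\frac\varepsilon{3\Lambda_\varepsilon},\qquad D=D(\Lambda_\varepsilon,\eta),\qquad L=\lceil1/\varepsilon\rceil,\qquad N=\lceil D/\eta\rceil.
$$

*The procedure.* Run Algorithm 1. The candidates are the ellipsoids $E(m_j,Q,\|X_i-m_j\|_Q)$, for $i,j\le n$, that have empirical mass at least $\delta+2\varepsilon$. If some candidate has radius zero, return it. Otherwise, for each candidate $E$, solve the following problem over sums of squares $f$ of degree at most $D$:
$$
\text{minimize }\int_Ef\qquad\text{subject to}\qquad\frac1n\sum_{i:X_i\in E}\min(1,f(X_i))\ge\delta+2\varepsilon.\tag{8}
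$$
After mapping $E$ to the unit ball, whose moments are explicit, this is a semidefinite program of polynomial size. The polynomial $f=1$ is feasible. Compute a feasible $f_E$ whose value is within $\eta\operatorname{vol}(E)$ of the optimum. Select the candidate that minimizes $\int_Ef_E+\eta\operatorname{vol}(E)$, and let $\hat S_n$ be the set given by Lemma 4.

*Coverage.* Apply (1) to intersections of three sets, each defined by a polynomial inequality of degree at most $D$. With probability at least $1-\beta$, all deviations on this class are at most $\varepsilon/(LN)$. Since $P_n(\hat S_n)\ge\delta+\varepsilon$ and $\hat S_n$ has at most $LN$ pieces, we get $P(\hat S_n)\ge\delta$.

*Volume.* On the same event, let $\mathbb B$ be a ball of radius $R$ with $P(\mathbb B)\ge\delta+\gamma$. By Fact 3, some $E(m_j,Q,R)$ contains at least $(\delta+3\varepsilon)n$ of the observations in $\mathbb B$. Shrink its radius as far as possible without losing an observation. This gives a candidate $E$ with
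$$
P_n(\mathbb B\cap E)\ge\delta+3\varepsilon\qquad\text{and}\qquad\operatorname{vol}(E)\le\Lambda_\varepsilon\operatorname{vol}(\mathbb B).
$$
If any candidate has radius zero, the output has volume zero. Otherwise, let $f$ be the polynomial of Lemma 3 for $E$ and $\mathbb B$. Then $(1-\varepsilon)f$ is feasible in (8). Lemma 3, the optimization error and Lemma 4 each contribute at most $\eta\operatorname{vol}(E)$. Hence
$$
\operatorname{vol}(\hat S_n)\le(1-\varepsilon)\operatorname{vol}(\mathbb B)+3\eta\operatorname{vol}(E)\le\operatorname{vol}(\mathbb B).
$$
Taking the infimum over $\mathbb B$ proves the theorem. ∎

## Appendix C. Proof for unions of balls

Run Algorithm 1 with $\varepsilon=\gamma/(8k)$. For each of the at most $n^2$ values $\rho=\|X_i-m_j\|_Q$, select $K$ of the ellipsoids $E(m_1,Q,\rho),\dots,E(m_n,Q,\rho)$ greedily, each time covering as many new observations as possible. Return the union for the smallest $\rho$ at which the empirical mass reaches $\delta+\gamma/4$.

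By (1), with probability at least $1-\beta$, we have $|P_n-P|\le\gamma/4$ on all unions of at most $K$ ellipsoids. This gives the coverage.

Consider a union $S^*$ of $k$ balls with $P(S^*)\ge\delta+\gamma$, and let $R$ be the largest of their radii. Let $\rho$ be the largest candidate value not exceeding $R$. Applying Fact 3 to each center, we find $k$ ellipsoids of radius $\rho$ whose union has empirical mass at least $\delta+3\gamma/4-2k\varepsilon=\delta+\gamma/2$.

Each greedy step covers at least a fraction $1/k$ of the remaining deficit from this mass. After $K$ steps, the deficit is at most $e^{-K/k}\le\gamma/4$. So the selected radius is at most $R$. By Fact 2,
$$
\operatorname{vol}(\hat S)\le K\Lambda_\varepsilon\operatorname{vol}(S^*)\le e^{Ck/\gamma}\operatorname{vol}(S^*).
$$
This proves Theorem 4. ∎

## Appendix D. Lower bound for statistical query algorithms

*A moment-matching density.* Let $\varphi$ be the standard Gaussian density. Put $\alpha=8\gamma/(1-\delta)$ and $\Delta=c_q\alpha^{-1/(2q)}$, where $c_q>0$ is chosen below. Take $\gamma$ small enough that $\gamma<\delta$, $\alpha\le1/2$ and $\Delta\ge1$. Define
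$$
\nu(t)=(1-\alpha)\varphi(t)+\frac\alpha2\big(\varphi(t-\Delta)+\varphi(t+\Delta)\big)+\pi(t)\mathbf 1_{[-1,1]}(t).
$$
Here $\pi$ is the unique even polynomial of degree at most $2q$ for which $\nu$ and $\varphi$ have the same moments of orders $0,2,\dots,2q$.

The coefficients of $\pi$ solve a fixed invertible linear system whose right side is $O_q(\alpha\Delta^{2q})$. For $c_q$ small enough, we therefore have $|\pi|\le\varphi(1)/2$ on $[-1,1]$. Then $\nu$ is a probability density with $\nu(t)\ge\frac\alpha2\varphi(t-\Delta)$. By symmetry, it matches all Gaussian moments up to order $2q+1$. The number $\chi=\int\nu^2/\varphi-1$ is finite and does not depend on $p$.

*Two distributions.* Let $G_0=\mathcal N(0,I)$. For a unit vector $v$, let $G_v$ have density $\nu$ along $v$ and be independently standard Gaussian on $v^\perp$. Given $Y$ with one of these laws, set $X=0$ with probability $\delta-\gamma$. Otherwise, set $X=\zeta^{1/p}Y/\|Y\|_2$, where $\zeta$ is uniform on $[0,1]$ and independent of $Y$. Call the resulting laws $P_0$ and $P_v$. Let $\omega_p$ be the volume of the unit ball.

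The law $P_0$ consists of an atom of mass $\delta-\gamma$ and a uniform part on the unit ball. Hence
$$
P_0(S)\ge\delta\quad\Longrightarrow\quad\operatorname{vol}(S)\ge\gamma\,\omega_p.\tag{9}
$$

Under $P_v$, conditionally on $X\neq0$, the variable $\sqrt p\,v^\top X$ converges in law to $\nu$ as $p\to\infty$. Put $t=\Delta/(2\sqrt p)$. Since $\nu$ gives mass more than $\alpha/4$ to $(\Delta/2,\infty)$, for large $p$ we have
$$
P_v(v^\top X\ge t)\ge(1-\delta)\alpha/4=2\gamma.
$$
For large $p$, the ball with center $tv$ and radius $\sqrt{1-t^2}$ contains both the origin and the cap $\{\|x\|_2\le1,\ v^\top x\ge t\}$. Thus
$$
V(P_v,\delta+\gamma)\le e^{-\Delta^2/8}\omega_p.\tag{10}
$$
For suitable $c_0$ and $\gamma_0$, we have $\exp(c_0\gamma^{-1/q})<\gamma e^{\Delta^2/8}$. By (9) and (10), no set is then $\exp(c_0\gamma^{-1/q})$-competitive for both $P_0$ and $P_v$.

*Indistinguishability.* By conditioning on $Y$, a query on $X$ becomes a query $h$ on $Y$ with values in $[-1,1]$. Let $R_v=dG_v/dG_0-1$. Its Hermite expansion starts at degree $2q+2$, so
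$$
\Big|\int R_vR_{v'}\,dG_0\Big|\le\chi\,|v^\top v'|^{2q+2}.
$$
Let $\tau=p^{-a}$. Let $\mathcal V$ be the set of unit vectors with $\int hR_v\,dG_0>\tau$, and let $\mu$ be its uniform measure. Independent uniform unit vectors satisfy $\mathbf P(|v^\top v'|>\theta)\le2e^{-p\theta^2/2}$. By the Cauchy–Schwarz inequality,
$$
\mu^2\tau^2\le\Big\|\int_{\mathcal V}R_v\,dv\Big\|_{\mathbb L_2(G_0)}^2\le\chi\big(\mu^2\theta^{2q+2}+2e^{-p\theta^2/2}\big).
$$
Choosing $\theta^{2q+2}=\tau^2/(2\chi)$ gives $\mu^2\le4\chi\tau^{-2}e^{-p\theta^2/2}$. The quantity $p\theta^2$ is a constant multiple of $p^{1-2a/(q+1)}$, and this exponent is positive. So $\mu$ decays faster than any power of $p$, uniformly in $h$. The same bound applies to $-h$.

Now run the algorithm with the exact answers for $P_0$. By a union bound over its queries, all these answers are also admissible for $P_v$, with probability $1-o(1)$ over a uniform $v$ and the internal randomness of the algorithm. Fix a $v$ for which this probability is $1-o(1)$. Under $P_v$, let the oracle give the answer for $P_0$ whenever it is admissible. The outputs under $P_0$ and $P_v$ then coincide with probability $1-o(1)$, so the two success probabilities sum to at most $1+o(1)$. For large $p$ they cannot both be at least $2/3$. This proves Theorem 5. ∎
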